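\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\wec}[1]{{\mathbf{#1}}}

\begin{document}

\title[Supernilpotence and finite subdirect powers]{Characterizing supernilpotence by retracts\\ of finite subdirect powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kearnes and Rasstrigin showed that every subalgebra of a $2$-term supernilpotent algebra is a retract of a finite subdirect power. We prove a converse: in a variety satisfying a nontrivial congruence identity, all formations are closed under subalgebras if and only if all algebras are supernilpotent. For an arbitrary finite algebra we prove that ordinary supernilpotence suffices for their theorem, and that it is equivalent to a stronger form of their conclusion. Examples show that these results are sharp.
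\end{abstract}

\maketitle

\section{Introduction}

Neumann proved in \cite{neumann} that a formation of finite nilpotent groups contains the subgroups of its members. Kearnes and Rasstrigin traced this to a fact about arbitrary algebras.

\begin{theorem}[{\cite[Theorem 2.1]{KR}}]\label{KR}
Every subalgebra of a $2$-term supernilpotent algebra $\A$ is a retract of a finite subdirect power of $\A$.
\end{theorem}

Their proof uses $2^{c+1}-1$ factors when $\A$ has class $c$. This suggests three questions. Is supernilpotence necessary? Can the $2$-term higher commutator be replaced by the ordinary one? Are that many factors needed?

Some partial answers were known. For formations of finite groups, characterizations of nilpotence by the heredity of all subformations go back to Skiba (see \cite{SS}). Kearnes \cite{kearnes} constructed nonhereditary axiomatic formations in every variety of groups that contains a finite nonsolvable group. A six-element example in \cite{KR} shows that nilpotence is too weak a hypothesis for Theorem~\ref{KR}. As for the second question, \cite{KR} removes the words ``$2$-term'' for algebras satisfying a nontrivial idempotent Maltsev condition, by a theorem of Moorhead \cite{moorhead}.

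We show that supernilpotence is necessary in every variety that satisfies a nontrivial congruence identity, with no restriction on cardinality or signature. We also show that ordinary supernilpotence is sufficient for every finite algebra, with no Maltsev condition. The last section contains examples showing that:
\begin{enumerate}
\item the number $2^{c+1}-1$ is optimal for every $c$;
\item ordinary supernilpotence is not sufficient for infinite algebras;
\item no weaker idempotent Maltsev condition can replace the congruence identity.
\end{enumerate}

\section{Discussion}

Algebras are nonempty. ``Supernilpotent'' with no qualifier refers to the ordinary higher commutator, and ``of class $c$'' means of class at most $c$. The definitions are recalled in Section~\ref{proof1}. The main result is the following.

\begin{theorem}\label{main}
Let $\A$ belong to a variety that satisfies a nontrivial congruence identity. The following are equivalent.
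\begin{enumerate}
\item $\A$ is supernilpotent.
\item Whenever $\B\le\C\le\A^X$, the algebra $\B$ is a retract of a finite subdirect power of $\C$.
\item Whenever $\B\le\C\le\A^X$, the algebra $\B$ is a quotient of a finite subdirect power of $\C$.
\end{enumerate}
\end{theorem}

The new implication is (3)$\Rightarrow$(1). Infinite sets $X$ must be allowed even when $\A$ is finite, since every subalgebra of a finite Boolean algebra is a retract of it.

For finite algebras there is a characterization with no hypothesis on the variety. If $\D\le\A^n$, say that a homomorphism $\mu:\D\to\B$ has \emph{subdirect fibers} if, for every $b\in B$, the set $\mu^{-1}(b)$ projects onto $A$ in each of the $n$ coordinates.

\begin{theorem}\label{finite}
The following are equivalent for any finite algebra $\A$.
\begin{enumerate}
\item $\A$ is supernilpotent.
\item $\A$ is $2$-term supernilpotent.
\item Every subalgebra of $\A$ is a retract of a finite subdirect power of $\A$, by a retraction with subdirect fibers.
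\item Some finite subdirect power of $\A$ has a homomorphism onto $\A$ with subdirect fibers.
\end{enumerate}
\end{theorem}

\subsection{\sc Formations.}
As in \cite{KR}, a \emph{formation} is a class of similar algebras, finite or not, that is closed under homomorphic images and finite subdirect products. A \emph{pseudovariety} is a formation that is also closed under subalgebras. The quotients of the finite subdirect powers of an algebra $\C$ constitute a formation. Theorem~\ref{main} therefore has the following consequence.

\begin{corollary}\label{varieties}
Let $\mathcal V$ be a variety that satisfies a nontrivial congruence identity. Every formation contained in $\mathcal V$ is a pseudovariety if and only if every member of $\mathcal V$ is supernilpotent.
\end{corollary}

This applies to all congruence modular varieties, including all varieties of groups, loops, rings and Lie algebras. For groups, supernilpotence is nilpotence (see \cite{AM}). So the varieties of groups in which all formations are closed under subgroups are exactly the nilpotent varieties.

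\subsection{\sc The two higher commutators on a finite algebra.}
The implication (1)$\Rightarrow$(2) of Theorem~\ref{finite} is proved with Ramsey theory, and it may increase the class. The closest earlier result is that of Kearnes and Szendrei \cite{KSsuper}. They observe that a supernilpotent algebra has no ``snags'' of large dimension, and deduce that a finite supernilpotent algebra is nilpotent. We show that the absence of snags characterizes supernilpotence for finite algebras. This also gives Neumann's theorem for arbitrary finite algebras, with the ordinary higher commutator.

\begin{corollary}\label{pseudo}
The finite supernilpotent algebras of a given signature form a pseudovariety, and every formation contained in it is a pseudovariety.
\end{corollary}

\subsection{\sc When there is no congruence identity.}
Kearnes and Kiss \cite{KK} proved that a variety satisfies a nontrivial congruence identity if and only if it satisfies an idempotent Maltsev condition that fails in semilattices. We shall see that the conclusion of Corollary~\ref{varieties} is false for the variety of semilattices with zero, which satisfies every Maltsev condition that semilattices do. Hence we have the following.

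\begin{corollary}\label{range}
Let $\Sigma$ be an idempotent Maltsev condition. The conclusion of Corollary~\ref{varieties} holds for every variety satisfying $\Sigma$ if and only if $\Sigma$ fails in semilattices.
\end{corollary}

We do not determine which individual varieties without a congruence identity have all of their formations closed under subalgebras.

\section{The proof of Theorem~\ref{main}}\label{proof1}

Write $[k]=\{1,\dots,k\}$. A \emph{$k$-cube} in $\A$ is a function from the set of subsets of $[k]$ to $A$. Our coordinate $\emptyset$ is the ``last coordinate'' of \cite{KR}. The \emph{standard generator in direction $\ell$} associated with a pair $(a,b)$ takes the value $a$ at $S$ if $\ell\in S$, and the value $b$ otherwise. For congruences $\theta_1,\dots,\theta_k$, let $M(\theta_1,\dots,\theta_k)$ be the subalgebra of $\A^{2^k}$ generated by the standard generators in direction $\ell$ associated with pairs from $\theta_\ell$, for all $\ell\in[k]$. We write $M_k(\theta)$ if every $\theta_\ell$ equals $\theta$, and $M_k(\A)$ if $\theta=1_{\A}$.

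Let $c\ge1$ and $k=c+1$.
\begin{itemize}
\item $\theta$ is \emph{supernilpotent of class $c$} if every $g\in M_k(\theta)$ that satisfies $g(S)=g(S\cup\{k\})$ for all nonempty $S\subseteq[k-1]$ also satisfies $g(\emptyset)=g(\{k\})$.
\item $\theta$ is \emph{$2$-term supernilpotent of class $c$} if any two members of $M_k(\theta)$ that agree at all nonempty sets also agree at $\emptyset$.
\end{itemize}
An algebra has one of these properties if its universal congruence does. The second property implies the first: compare $g$ with the cube $S\mapsto g(S\cup\{k\})$, which also lies in $M_k(\theta)$. Both properties pass from $\A$ to subalgebras of powers of $\A$.

We first recall the construction of \cite{KR}, in order to record a property of its fibers.

\begin{lemma}\label{construction}
If $\A$ is $2$-term supernilpotent of class $c$ and $\B\le\A$, then $\B$ is a retract of a subdirect power of $\A$ with $2^{c+1}-1$ factors, by a retraction with subdirect fibers.
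\end{lemma}

\begin{proof}
Let $R\le M_{c+1}(\A)$ be generated by the standard generators whose value at $\emptyset$ lies in $B$. Let $\D$ be the projection of $R$ onto the nonempty coordinates. By hypothesis, $R$ is the graph of a homomorphism $\mu:\D\to\B$. The diagonal embedding of $\B$ in $\D$ is a right inverse of $\mu$. Given $a\in A$, $b\in B$ and $S\ne\emptyset$, choose $\ell\in S$. The standard generator in direction $\ell$ associated with $(a,b)$ lies in $R$, and takes the value $a$ at $S$ and $b$ at $\emptyset$.
\end{proof}

The converse has two steps. The first works for any algebra, and turns a subdirect representation into a configuration of congruences. It is in the spirit of the theorems on homomorphic images of infinite products in \cite{BN}.

\begin{theorem}\label{test}
For every algebra $\A$ there are algebras $\B\le\C\le\A^X$ with the following property. If $\B$ is a quotient of a subdirect power $\D\le\C^n$, then $\D$ has congruences $\delta,\theta_1,\dots,\theta_{2n}$ such that
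\[
\D/\delta\cong\A,\qquad \delta\vee\theta_\ell=1\ \text{ for all }\ell,\qquad \theta_1\wedge\dots\wedge\theta_{2n}=0.
\]
\end{theorem}

\begin{proof}
Put $\kappa=\max(|A|,\aleph_0)$. Let $I$ be a set with $|I|>2^{2^\kappa}$, and let $X=I\cup\{\infty\}$, where $\infty\notin I$. Define
\begin{align*}
C&=\{x\in A^X : x(i)=x(\infty)\text{ for all but countably many } i\},\\
B&=\{x\in A^X : x(i)=x(\infty)\text{ for all but finitely many } i\}.
\end{align*}
These are subuniverses of $\A^X$.

Suppose that $\D\le\C^n$ is subdirect, with projections $\pi_1,\dots,\pi_n$, and that $\mu:\D\to\B$ is a surjective homomorphism. For $i\in I$, let $\mu_i:\D\to\A$ be the surjection $d\mapsto\mu(d)(i)$, and let $\delta_i$ be its kernel. For $j\in[n]$ and $Y\subseteq I$, let $\eta_{j,Y}$ be the kernel of $d\mapsto\pi_j(d)|_{Y\cup\{\infty\}}$.

\begin{claim}\label{small}
There is an $i\in I$ such that $\delta_i\vee\eta_{j,Y}=1$ for all $j\in[n]$ and all $Y\subseteq I$ with $|Y|\le\kappa$.
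\end{claim}

Suppose not. For each $i$ choose $j_i$ and $Y_i$ with $|Y_i|\le\kappa$ and $\delta_i\vee\eta_{j_i,Y_i}\ne1$. This inequality survives the enlargement of $Y_i$, so we may assume that there is a bijection $f_i:\kappa\to Y_i$. Extend it by $f_i(\infty)=\infty$.

Let $C_0$ be the set of functions $\kappa\cup\{\infty\}\to A$ that differ from their value at $\infty$ in only countably many places. Since $\pi_{j_i}$ is onto, the map $d\mapsto\pi_{j_i}(d)\circ f_i$ takes $D$ onto $C_0$. Its kernel is $\eta_{j_i,Y_i}$. Let $\psi_i\ne1$ be the congruence of $\A$ that corresponds to $\delta_i\vee\eta_{j_i,Y_i}$ under $\mu_i$. Then there is a function $h_i:C_0\to A/\psi_i$ such that
\begin{equation}\label{factor}
\mu_i(d)/\psi_i=h_i\bigl(\pi_{j_i}(d)\circ f_i\bigr)\qquad\text{for all }d\in D.
\end{equation}

As $|C_0|\le2^\kappa$, there are at most $2^{2^\kappa}$ possible triples $(j_i,\psi_i,h_i)$. So one triple $(j,\psi,h)$ occurs for more than $2^\kappa$ indices $i$. We now use the $\Delta$-system theorem of Erd\H os and Rado \cite{ER}: a family of sets of size at most $\kappa$, with more than $2^\kappa$ indices, has a subfamily with more than $2^\kappa$ indices in which all pairwise intersections equal the same set. Apply it to the sets $Y_i$ with triple $(j,\psi,h)$, and call the common intersection $R$.

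There are at most $2^\kappa$ functions $R\to\kappa$. So the subfamily contains distinct indices $i_0,i_1,i_2,\dots$ for which the functions $f_{i_s}^{-1}|_R$ coincide. Let $K$ be their common range. The maps $f_{i_s}$ agree on $K\cup\{\infty\}$, and the sets $f_{i_s}(\kappa\setminus K)$ are disjoint from $R$ and from one another.

Since $\psi\ne1$, some member of $B$ has values at $i_0$ and $i_1$ that lie in different $\psi$-classes. Choose a preimage $d\in D$ of it, and put
\[
y_0=\pi_j(d)\circ f_{i_0},\qquad y_1=\pi_j(d)\circ f_{i_1}.
\]
These functions agree on $K\cup\{\infty\}$, and $h(y_0)\ne h(y_1)$ by \eqref{factor}. Hence we can define $x\in A^X$ by requiring that $x\circ f_{i_s}=y_0$ for even $s$, that $x\circ f_{i_s}=y_1$ for odd $s$, and that $x$ take the value $y_0(\infty)$ everywhere else. A countable union of countable sets is countable, so $x\in C$.

Choose $d'\in D$ with $\pi_j(d')=x$. By \eqref{factor}, the classes $\mu_{i_s}(d')/\psi$ alternate between $h(y_0)$ and $h(y_1)$. This contradicts $\mu(d')\in B$, and proves Claim~\ref{small}.

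\medskip

Fix $i$ as in the claim and put $\delta=\delta_i$. Let $j\in[n]$. The case $Y=\emptyset$ of the claim says that the relation
\[
T=\{(\mu_i(d),\mu_i(d')) : (d,d')\in\eta_{j,\emptyset}\}
\]
has transitive closure $A^2$. For each of the at most $\kappa$ pairs in $T$, choose a witness $(d,d')\in\eta_{j,\emptyset}$. The functions $\pi_j(d)$ and $\pi_j(d')$ agree at $\infty$, so they differ on a countable set. Let $Z_j$ be the union of these countable sets. All of the chosen witnesses lie in $\eta_{j,I\setminus Z_j}$, so $\delta\vee\eta_{j,I\setminus Z_j}=1$. Since $|Z_j|\le\kappa$, the claim also gives $\delta\vee\eta_{j,Z_j}=1$.

Finally, $\eta_{j,Z_j}\wedge\eta_{j,I\setminus Z_j}=\ker\pi_j$. So the $2n$ congruences $\eta_{j,Z_j}$ and $\eta_{j,I\setminus Z_j}$, for $j\in[n]$, have meet $0$.
\end{proof}

The second step uses the binary commutator. Put $[\alpha]^0=\alpha$ and $[\alpha]^{s+1}=[[\alpha]^s,[\alpha]^s]$. An interval $\beta\le\alpha$ is \emph{solvable} if $[\alpha]^s\le\beta$ for some $s$. Since the commutator is monotone, if $\gamma\le\beta$ and $\beta\le\alpha$ are solvable, then so is $\gamma\le\alpha$. We need four facts about congruences in a variety that satisfies a nontrivial congruence identity. They are collected in this form in \cite[Section 2]{FL}.
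\begin{enumerate}
\item[(F1)] There is an idempotent term $p$ such that $p(a,b,b)\equiv a$ and $p(a,a,b)\equiv b$ modulo $[\alpha,\alpha]$ whenever $(a,b)\in\alpha$ \cite[Corollary 4.12]{KScomm}.
\item[(F2)] If $\beta\le\alpha$ is solvable, then so are $\beta\wedge\gamma\le\alpha\wedge\gamma$ and $\beta\vee\gamma\le\alpha\vee\gamma$ \cite[Theorem 5.1]{lipparini}.
\item[(F3)] Define $\beta_0=\beta$, $\gamma_0=\gamma$, $\beta_{s+1}=\beta\wedge(\alpha\vee\gamma_s)$ and $\gamma_{s+1}=\gamma\wedge(\alpha\vee\beta_s)$. There is an $s$ such that $\beta_s=\beta_{s+1}$ for all $\alpha,\beta,\gamma$, and hence also $\gamma_s=\gamma_{s+1}$ \cite[Theorem 8.3]{KK}.
\item[(F4)] If $\alpha\vee\beta=\alpha\vee\gamma$, then the interval $\alpha\vee(\beta\wedge\gamma)\le\alpha\vee\beta$ is abelian, hence solvable \cite[Theorem 8.5]{KK}.
\end{enumerate}

\begin{theorem}\label{config}
Let $\A$ belong to a variety that satisfies a nontrivial congruence identity, and let $\D$ be a subalgebra of a power of $\A$. Suppose that $\D$ has congruences $\delta,\theta_1,\dots,\theta_k$, where $k\ge2$, such that $\D/\delta\cong\A$, $\delta\vee\theta_\ell=1$ for all $\ell$, and $\bigwedge_\ell\theta_\ell=0$. Then $\A$ is $2$-term supernilpotent of class $k-1$.
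\end{theorem}

\begin{proof}
We show first that $\A$ has a Maltsev term.

\begin{claim}\label{solvable}
The interval $\delta\le1$ is solvable.
\end{claim}

Call a congruence $\beta$ of $\D$ \emph{large} if $\delta\vee\beta\le1$ is solvable. Each $\theta_\ell$ is large, so it suffices to show that the meet of two large congruences $\beta,\gamma$ is large.

Form the sequences of (F3) with $\alpha=\delta$, and suppose that $\gamma_s$ is large. Meeting the interval $\delta\vee\gamma_s\le1$ with $\beta$, and then joining with $\delta$, we see from (F2) that $\delta\vee\beta_{s+1}\le\delta\vee\beta$ is solvable. Since $\beta$ is large, so is $\beta_{s+1}$. By symmetry and induction, all $\beta_s$ and $\gamma_s$ are large.

For $s$ as in (F3), we have $\beta_s\le\delta\vee\gamma_s$ and $\gamma_s\le\delta\vee\beta_s$. Thus $\delta\vee\beta_s=\delta\vee\gamma_s$. By (F4), $\beta_s\wedge\gamma_s$ is large, and so is $\beta\wedge\gamma$, which contains it. This proves Claim~\ref{solvable}.

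\begin{claim}\label{maltsev}
$\A$ has a Maltsev term.
\end{claim}

This is a known consequence of solvability and (F1) (compare \cite{lipparini}), and we include the calculation. Suppose that $p$ is an idempotent term such that $p(a,b,b)\equiv a$ and $p(a,a,b)\equiv b$ modulo $[\alpha]^s$, for every congruence $\alpha$ of $\D$ and every $(a,b)\in\alpha$. Put $p'(x,y,z)=p(u,v,w)$, where
\begin{align*}
u&=p(x,p(x,y,y),p(x,y,z)),\\
v&=p(p(x,y,y),y,p(y,y,z)),\\
w&=p(p(x,y,z),p(y,y,z),z).
\end{align*}
Let $(a,b)\in\alpha$ and $\theta=[\alpha]^s$, so that $[\theta]^s=[\alpha]^{2s}$. At $(x,y,z)=(a,b,b)$ we have $u\equiv a\pmod{[\theta]^s}$ and $v=w\equiv a\pmod\theta$. Hence $p'(a,b,b)\equiv u\equiv a\pmod{[\theta]^s}$. At $(a,a,b)$ we have $w\equiv b\pmod{[\theta]^s}$ and $u=v\equiv b\pmod\theta$. Hence $p'(a,a,b)\equiv w\equiv b\pmod{[\theta]^s}$.

So $p'$ has the property of $p$ with $2s$ in place of $s$. Start from (F1) and iterate until $[1]^s\le\delta$. The resulting term is a Maltsev term of $\D/\delta\cong\A$, which proves Claim~\ref{maltsev}.

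\medskip

Let $m$ be a Maltsev term of $\A$. It is also a Maltsev term of $\D$, so $\theta_\ell\circ\delta=1$ for each $\ell$. Therefore every pair of elements of $\A\cong\D/\delta$ is the image of a pair in $\theta_\ell$. It follows that every cube in $M_k(\A)$ is the image of a cube in $M(\theta_1,\dots,\theta_k)$.

We finish with the strong cube terms of Opr\v sal \cite{oprsal}. For a $1$-cube $g$, put $q_1(g)=g(\{1\})$. For an $(r+1)$-cube $g$, define $r$-cubes by $g^0(S)=g(S)$ and $g^1(S)=g(S\cup\{r+1\})$, and put
\[
q_{r+1}(g)=m\bigl(q_r(g^0),\,q_r(g^1),\,g^1(\emptyset)\bigr).
\]
Thus $q_r(g)$ is a term in the values of $g$ at nonempty sets.

Let $g$ be an $r$-cube, and suppose that for some congruence $\theta$ and some direction $\ell$ we have $g(S)\equiv g(S\cup\{\ell\})\pmod\theta$ for all $S$. Then $q_r(g)\equiv g(\emptyset)\pmod\theta$. This is clear for $r=1$. In the step from $r$ to $r+1$, the first two arguments of $m$ are congruent if $\ell=r+1$, and the three arguments are congruent to $g(\emptyset),g^1(\emptyset),g^1(\emptyset)$ if $\ell\le r$.

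A cube $g\in M(\theta_1,\dots,\theta_k)$ satisfies this supposition in every direction $\ell$ with $\theta=\theta_\ell$, because the generators do. Since $\bigwedge_\ell\theta_\ell=0$, we get $g(\emptyset)=q_k(g)$. The same equation then holds for every $g\in M_k(\A)$, so $\A$ is $2$-term supernilpotent of class $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). The algebra $\A$ satisfies a nontrivial idempotent Maltsev condition \cite{KK}. For such algebras, supernilpotence implies $2$-term supernilpotence by Moorhead's theorem \cite{moorhead} (see \cite[Section 2.2]{KR}). So every $\C\le\A^X$ is $2$-term supernilpotent, and Lemma~\ref{construction} gives (2). Clearly (2) implies (3).

Assume (3), and apply it to the pair $\B\le\C$ of Theorem~\ref{test}. If the subdirect power has $n$ factors, then $\A$ is supernilpotent of class $2n-1$ by Theorem~\ref{config}.
\end{proof}

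\section{The proof of Theorem~\ref{finite}}

A \emph{system of length $r$} in $[N]$ is a sequence $(S_1,\dots,S_r)$ of pairwise disjoint nonempty subsets of $[N]$ with $\min S_1<\dots<\min S_r$. A \emph{subsystem} of $(W_1,\dots,W_m)$ is a system each of whose members is a union of some of the $W_\ell$. We use the theorem of Graham and Rothschild \cite{GR} in the following form.
\begin{enumerate}
\item[(R)] For all $m$ and $q$ there is an $N$ with this property. If the systems in $[N]$ of length at most $m$ are colored with $q$ colors, then there is a system of length $m$ in which any two subsystems of equal length have the same color.
\end{enumerate}
This is their theorem for parameter words with one constant letter, applied successively to the lengths $1,\dots,m$.

Following \cite{KSsuper}, call a cube $g$ a \emph{snag} if it is constant on the nonempty sets and takes a different value at $\emptyset$.

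\begin{theorem}\label{snags}
Let $\theta$ be a congruence of an algebra $\A$, and suppose that there is a finite bound $q$ on the size of the $\theta$-classes. The following are equivalent.
\begin{enumerate}
\item $\theta$ is supernilpotent.
\item For some $k\ge2$, there is no snag in $M_k(\theta)$.
\item $\theta$ is $2$-term supernilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already seen that (3) implies (1). A snag in $M_{c+1}(\theta)$ violates supernilpotence of class $c$, so (1) implies (2).

Assume (2), and take $N$ from (R) for $m=k$ and $q$. Let $g\in M_N(\theta)$. All values of $g$ lie in one $\theta$-class, so coloring the system $(S)$ by $g(S)$ uses at most $q$ colors. Color the longer systems arbitrarily. We obtain disjoint nonempty sets $W_1,\dots,W_k$ such that $g$ takes a single value $u$ on all of their nonempty unions.

For any $N$-cube $h$, define a $k$-cube by $h'(T)=h(\bigcup_{\ell\in T}W_\ell)$. The map $h\mapsto h'$ is a homomorphism that takes standard generators to standard generators, so it takes $M_N(\theta)$ into $M_k(\theta)$. Since $g'$ is not a snag,
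\begin{equation}\label{repeat}
g(\emptyset)=u=g(W_1).
\end{equation}
If $h\in M_N(\theta)$ agrees with $g$ at all nonempty sets, then $h'$ also takes the value $u$ at all nonempty sets, and is not a snag. Hence $h(\emptyset)=u=g(\emptyset)$. So $\theta$ is $2$-term supernilpotent of class $N-1$.
\end{proof}

In particular, the relative version \cite[Theorem 3.1]{KR} of Theorem~\ref{KR} now applies to any supernilpotent congruence of a finite algebra: a subalgebra that meets every class of such a congruence is a retract of a finite subdirect power.

\begin{proof}[Proof of Theorem~\ref{finite}]
Theorem~\ref{snags} gives (1)$\Rightarrow$(2), Lemma~\ref{construction} gives (2)$\Rightarrow$(3), and (4) is a special case of (3).

Assume (4), with $\D\le\A^n$ and $\mu:\D\to\A$, and suppose that $\A$ is not supernilpotent. List the members of $A^2$ as $(a_1,b_1),\dots,(a_p,b_p)$. Put
\[
L=A^p,\quad \wec a=(a_1,\dots,a_p),\quad \wec b=(b_1,\dots,b_p),\quad m=n|L|+1.
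\]
Let $q$ be the number of functions $L^{r+1}\to A$ with $1\le r\le m$, and take $N$ from (R).

By Theorem~\ref{snags} there is a snag $g\in M_N(\A)$. It is obtained by applying a term to the standard generators. So there is a term $t(\wec x_1,\dots,\wec x_N)$, where each $\wec x_\ell$ is a $p$-tuple of variables, such that $g(S)$ is the value of $t$ when $\wec x_\ell=\wec a$ for $\ell\in S$ and $\wec x_\ell=\wec b$ for $\ell\notin S$.

For a system $\mathcal S=(S_1,\dots,S_r)$, let $t_{\mathcal S}(\wec z,\wec y_1,\dots,\wec y_r)$ be obtained from $t$ by substituting $\wec y_s$ for $\wec x_\ell$ when $\ell\in S_s$, and $\wec z$ for each remaining $\wec x_\ell$. Color $\mathcal S$ by the function $L^{r+1}\to A$ that $t_{\mathcal S}$ induces. Let $\mathcal W=(W_1,\dots,W_m)$ be as in (R), and put $f=t_{\mathcal W}$. Since $g$ is a snag,
\begin{equation}\label{differ}
f(\wec b,\wec b,\dots,\wec b,\wec b)=g(\emptyset)\ne g(W_m)=f(\wec b,\wec b,\dots,\wec b,\wec a).
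\end{equation}

\begin{claim}\label{absorb}
If every member of $L$ occurs among $\wec y_1,\dots,\wec y_{m-1}$, then $f(\wec z,\wec y_1,\dots,\wec y_m)$ does not depend on $\wec y_m\in L$.
\end{claim}

Let $\wec v_1,\dots,\wec v_r$ be the members of $L$ in the order of their first occurrence among $\wec y_1,\dots,\wec y_{m-1}$. Let $S_s$ be the union of the $W_\ell$ with $\ell\le m$ and $\wec y_\ell=\wec v_s$. Then $\mathcal S=(S_1,\dots,S_r)$ is a subsystem of $\mathcal W$, and
\[
f(\wec z,\wec y_1,\dots,\wec y_m)=t_{\mathcal S}(\wec z,\wec v_1,\dots,\wec v_r).
\]
Changing $\wec y_m$ may change $\mathcal S$, but it changes neither the color of $\mathcal S$ nor the $\wec v_s$. This proves the claim.

\medskip

Since $\mu$ has subdirect fibers, for each $j\in[n]$ and $\wec v\in L$ there is a tuple $\wec d\in D^p$ with $\pi_j(\wec d)=\wec v$ and $\mu(\wec d)=\wec b$. Choose one for each $j$ and $\wec v$, and list them as $\wec d_1,\dots,\wec d_{m-1}$. Choose $\wec e,\wec e'\in D^p$ with $\mu(\wec e)=\wec b$ and $\mu(\wec e')=\wec a$. Claim~\ref{absorb}, applied in each of the $n$ coordinates, gives
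\[
f(\wec e,\wec d_1,\dots,\wec d_{m-1},\wec e)=f(\wec e,\wec d_1,\dots,\wec d_{m-1},\wec e').
\]
Applying $\mu$ contradicts \eqref{differ}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{pseudo}]
Let $\A$ be finite and supernilpotent. By \eqref{repeat}, for all sufficiently large $N$ every $g\in M_N(\A)$ takes the value $g(\emptyset)$ at some nonempty set. Quotients of $\A$ inherit this property, because their cubes lift to $\A$. So they have no snags of dimension $N$, and they are supernilpotent by Theorem~\ref{snags}. A snag in a subalgebra of a finite product projects to a snag in some factor, which gives closure under subalgebras and finite products. The second assertion follows from Theorem~\ref{finite}.
\end{proof}

\section{Examples}

Recall that an algebra is \emph{abelian} if it is supernilpotent of class $1$.

\begin{theorem}\label{examples}
\mbox{}
\begin{enumerate}
\item For each $c\ge1$ there is a four-element expansion of a group that is $2$-term supernilpotent of class $c$, and has a subalgebra that is not a quotient of any subdirect power with fewer than $2^{c+1}-1$ factors.
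\item There is a countable abelian algebra of finite signature with a subalgebra that is not a quotient of any finite subdirect power.
\item For each $N$ there is a finite abelian algebra with a subalgebra that is not a quotient of any subdirect power with at most $N$ factors.
\item Every subalgebra of a semilattice with zero is a retract of a subdirect square, but no nontrivial semilattice with zero is supernilpotent.
\end{enumerate}
\end{theorem}

Item (1) shows that Lemma~\ref{construction} is optimal. Items (2) and (3) show that, under ordinary supernilpotence, finiteness is needed and the number of factors is not bounded in terms of the class alone. Item (4) completes the proof of Corollary~\ref{range}, and shows that the condition on fibers cannot be omitted from Theorem~\ref{finite}.

\begin{proof}
(1) Let $\A$ be the group $\mathbb F_2\times\mathbb F_2$, expanded by the constant $e=(0,1)$ and the operation
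\[
f\bigl((u_1,w_1),\dots,(u_c,w_c)\bigr)=(0,u_1\cdots u_c).
\]
View a $(c+1)$-cube as a pair of polynomial functions on $\mathbb F_2^{c+1}$. The cubes whose components have degrees at most $1$ and $c$, respectively, form a subalgebra containing the standard generators. The values of such a cube sum to zero. Hence $\A$ is $2$-term supernilpotent of class $c$.

Let $B=\{0\}\times\mathbb F_2$, which we identify with $\mathbb F_2$. Suppose that $\D\le\A^n$ is subdirect and that $\mu:\D\to\B$ is a homomorphism. For $d\in D$, let $u_j(d)$ be the first component of the $j$th coordinate of $d$. By subdirectness, $u_j$ is a nonzero linear functional on $D$.

The restriction of $\mu$ to $D\cap B^n$ is linear, so it has the form $(w_1,\dots,w_n)\mapsto\sum_{j\in J}w_j$ for some $J\subseteq[n]$. Since $\mu$ preserves $e$, the size of $J$ is odd. Since $\mu$ preserves $f$, and $f$ is zero on $B$,
\[
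\sum_{j\in J}u_j(d_1)\cdots u_j(d_c)=0\qquad\text{for all }d_1,\dots,d_c\in D.
\]
Let $P$ consist of the zero functional together with the functionals that occur an odd number of times among the $u_j$ with $j\in J$. Then $P$ is nonempty, $|P|$ is even, and $|P|\le n+1$. Repeating arguments when necessary, we get $\sum_{u\in P}u(d_1)\cdots u(d_s)=0$ for $0\le s\le c$. Expanding the product of the factors $u(d_i)+\varepsilon_i+1$ now shows that every set
\[
\{u\in P : u(d_1)=\varepsilon_1,\dots,u(d_s)=\varepsilon_s\},\qquad s\le c,
\]
has even size.

We finish with the usual argument for the minimum distance of a Reed--Muller code. A subset of $P$ with at least two members is split into two nonempty parts by the value at some $d\in D$. If $|P|<2^{c+1}$, then by always keeping the smaller part we reach a singleton in at most $c$ steps. This is impossible, so $n\ge2^{c+1}-1$.

\medskip

(2) Let $A=\mathbb N\times\{0,1\}$, with the operations
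\begin{gather*}
(x,i)\cdot(y,j)=\bigl(2^x3^y5^i7^j,\max(i,j)\bigr),\\
s(x,0)=(x+1,0),\qquad s(x,1)=(x,1).
\end{gather*}
Both operations are injective. So the value of a term determines the values of all variables that occur in it, and therefore $\A$ is abelian.

Let $B=\mathbb N\times\{0\}$, and let $\D\le\A^n$ be subdirect. For each $j$, choose $d_j\in D$ whose $j$th coordinate is outside $B$. A product $d$ of $d_1,\dots,d_n$ has all of its coordinates outside $B$, so $s(d)=d$. Since $s$ has no fixed point in $B$, there is no homomorphism $\D\to\B$.

\medskip

(3) Let $A=\{a,*,0,1,\dots,N\}$. Let $t(x_1,\dots,x_N)$ be the number of $i$ with $x_i=a$. Let $t'$ agree with $t$, except that it takes the value $*$ where $t$ takes the value $0$. Neither operation takes the value $a$. Hence each term operation of $\A=\langle A;t,t'\rangle$ is a projection or an injective function of a sum $\sum m_i\chi(x_i)$, where the $m_i$ are integers and $\chi$ is the characteristic function of $\{a\}$. It follows that $\A$ is abelian.

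Let $B=A\setminus\{a\}$, and let $\D\le\A^n$ be subdirect with $n\le N$. Choose $d_1,\dots,d_N\in D$ so that the $j$th coordinate of $d_j$ is $a$ for each $j\le n$. Then $t(d_1,\dots,d_N)=t'(d_1,\dots,d_N)$. The operations $t$ and $t'$ agree nowhere on $B$, so there is no homomorphism $\D\to\B$.

\medskip

(4) Let $\B\le\A$ be semilattices in the signature $\langle\wedge,0\rangle$. The set
\[
D=(A\times\{0\})\cup(\{0\}\times A)\cup\{(b,b) : b\in B\}
\]
is a subdirect subuniverse of $\A^2$. Send $(b,b)$ to $b$ and every other member of $D$ to $0$. This is a homomorphism onto $\B$, with right inverse $b\mapsto(b,b)$.

If $a\in A$ is nonzero, then the meet of the standard generators associated with $(0,a)$ in all $k$ directions is a snag in $M_k(\A)$. Since $k$ is arbitrary, $\A$ is not supernilpotent.
\end{proof}

\end{document}
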